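\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\st}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\Symp}{\mathrm{Symp}^1}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}
{\LARGE\bf Generic symplectic diffeomorphisms have shadowing outside a set of small volume}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A shadowing theorem is proved for $C^1$-generic symplectic diffeomorphisms of a closed connected manifold of any dimension. For every $\eps>0$ there is a set $G$ of volume greater than $1-\eps$ such that every sufficiently accurate pseudotrajectory is $\eps$-close to one exact trajectory at all instants when it lies in $G$. No hyperbolicity is assumed. As a consequence, most orbits of a volume-preserving numerical scheme or random perturbation follow a single exact orbit for all but a small fraction of infinite time. In general the exceptional set cannot be removed, and the $C^1$ topology cannot be replaced by the smooth one.
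\end{abstract}

\textbf{Keywords:} shadowing, multishadowing, generic properties, symplectic diffeomorphisms, Lyapunov exponents, connecting lemma.

\section{Introduction}

A computed orbit is only a pseudotrajectory, and one wants to know whether an exact trajectory stays near it. For structurally stable diffeomorphisms the answer is positive, see [18]. Pilyugin and Tikhomirov [20] proved that these are the only diffeomorphisms with Lipschitz shadowing.

For typical systems the answer depends on the topology. Shadowing is $C^0$-generic by a theorem of Pilyugin and Plamenevskaya [19]. Guih\'eneuf and Lefeuvre [13] proved the same for conservative homeomorphisms.

In the $C^1$ topology this fails. Open sets of maps without shadowing were found by Bonatti, D\'iaz and Turcat [9] and by Yuan and Yorke [24]. Abdenur and D\'iaz [2] conjectured that a generic diffeomorphism with shadowing is hyperbolic and proved it for tame systems. Bessa, Lee and Wen [5] treated the volume-preserving case.

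Two weaker properties are known to be $C^1$-generic. Crovisier [11] proved that pseudotrajectories are close to segments of trajectories in the Hausdorff metric, which disregards time. Cherkashin and Kryzhevich [10] kept time but allowed several trajectories: generically, each point of a pseudotrajectory is close to the simultaneous point of one of finitely many exact orbits. They also proved that, for any continuous map of a compact metric space, one orbit traces a set of instants of positive upper density. Neither the number of orbits nor the density is controlled as the precision grows, and both points are raised as problems in [10].

Our aim is to show that for generic symplectic maps one trajectory does almost all the work. It traces the pseudotrajectory whenever the latter is outside a set of small volume, and this set is the same for all pseudotrajectories (Theorem 3.1). For pseudotrajectories distributed according to volume, the density of traced instants is therefore close to $1$ (Theorem 3.2). Closeness of orbits for most of the time is the notion advocated by Ornstein and Weiss [17].

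The closest earlier result of this kind is Katok's shadowing lemma [14]. It requires $C^{1+\alpha}$ smoothness and nonzero Lyapunov exponents. However, a generic symplectic diffeomorphism that is not Anosov has zero exponents at almost every point, by Bochi and Viana [7]. So we have to create hyperbolicity on most of the volume and then join its pieces by heteroclinic orbits. The difficulty is that the connecting lemma of Bonatti and Crovisier [8], in its symplectic version [4], may destroy the hyperbolicity. We make connections by perturbations of very small support and repair the exponents afterwards.

Several ideas come from elsewhere. Small perturbations acting as independent random kicks were used by Bochi [6], and the spectral argument in Lemma 4.2 is Furstenberg's [12]. Liang and Yang [15] obtained nonzero exponents on a set of positive volume by $C^1$-small perturbations. Perturbing between orbit blocks to prevent cancellation is a device that appears in Shinohara's announcement [23]; none of its statements is used here. Our passages are a form of Shilnikov's cross maps [22].

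Section 2 contains definitions. In Section 3 we state the results and split the main one into lemmas. Random perturbations are introduced in Section 4, and the lemmas are proved in Sections 5--8. Theorem 3.1 is proved in Section 9. Applications and sharpness are discussed in Section 10, and open problems in Section 11.

\section{Definitions}

Let $M$ be a closed connected symplectic manifold of dimension $d=2n$. Fix a compatible Riemannian metric with distance $\rho$, and let $m$ be the normalized volume. We write $U_r(\cdot)$ for the $r$-neighborhood of a set and $\Symp(M)$ for the space of $C^1$ symplectic diffeomorphisms. Closeness of maps refers to the $C^1$ topology. We always work in a bounded open set of maps, where $\|DT^{\pm1}\|<e^\Lambda$ for some $\Lambda\ge1$. The letters $C,c$ denote large and small positive constants.

\st{Definition 2.1.} A sequence $\{x_k\}_{k\in\mathbb Z}$ is a \emph{$\delta$-pseudotrajectory} of $T$ if $\rho(x_{k+1},Tx_k)\le\delta$ for all $k$.

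\st{Definition 2.2.} The map $T$ has the \emph{Lusin shadowing property} if for every $\eps>0$ there are $\delta>0$ and an open set $G$ with $m(G)>1-\eps$ such that every $\delta$-pseudotrajectory admits a point $y$ with
$$\rho(x_k,T^ky)<\eps\quad\text{whenever } x_k\in G.\eqno(2.1)$$
Ordinary shadowing is the case $G=M$.

\medskip
For a linear symplectic map $P$, let $\sigma_1\ge\dots\ge\sigma_n\ge1$ be its $n$ largest singular values. Put $w_j(P)=\log(\sigma_1\cdots\sigma_j)=\log\|\wedge^jP\|$ and $w=w_n$. Let $\lambda_1\ge\dots\ge\lambda_n\ge0$ be the $n$ largest Lyapunov exponents of $T$, and let $F_j=\lambda_1+\dots+\lambda_j$. The quantity
$$A(T)=\int F_n\,dm=\inf_N\frac1N\int w(DT^N)\,dm$$
is upper semicontinuous in $T$.

\st{Definition 2.3.} Let $\alpha=1/10$. We measure the nonlinearity of $T$ at $x$ by the possibly infinite numbers
$$R_T(x)=\sup_{v\ne0}\frac{\rho(T\exp_xv,\ \exp_{Tx}DT(x)v)}{|v|^{1+\alpha}},\qquad
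R'_T(x)=\sup_{y\ne x}\frac{\|DT(y)-DT(x)\|}{\rho(x,y)^\alpha}.$$
Derivatives are compared through a fixed embedding of $M$ in a Euclidean space. For $\ell\ge1$ put $E_\ell(T)=\int\log(1+R_T/\ell)\,dm$.

\medskip
We have $R_T\le C(1+R'_T)$, and $E_\ell$ is lower semicontinuous by Fatou's lemma. The triangle inequality gives $R_{Th}(x)\le e^\Lambda R_h(x)+\|Dh\|_\infty^2R_T(hx)$. Hence, for symplectic $h$,
$$E_\ell(Th)\le E_\ell(T)+2\log\|Dh\|_\infty+e^\Lambda E_1(h).\eqno(2.2)$$

\st{Definition 2.4.} Fix $\ell$ and let $E_\ell(T)<\infty$. A map $T'\in\Symp(M)$ is a \emph{$\beta$-modification} of $T$ if it is $\beta$-close to $T$, $A(T')\ge A(T)-\beta$ and $E_\ell(T')\le E_\ell(T)+\beta$.

\st{Definition 2.5.} An \emph{$s$-set} is a nonempty union of closed balls of radius $s\le1/2$ whose centers are $s/2$-separated. For a compact set $J$, let $r(z)$ be the first return time of $z\in J$. The segment $z,\dots,T^{r(z)-1}z$ is the \emph{column} of $z$. With $\widehat J=\bigcup_kT^kJ$, put
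$$\Phi(T,J)=\int_Jw(DT^{r(z)}(z))\,dm+\int_{M\setminus\widehat J}F_n\,dm.$$

Thus $\Phi$ is the value $A$ would have if consecutive columns never cancelled each other.

\st{Lemma 2.6.} \emph{For every $N$,
$$A(T)\le\Phi(T,J)\le\frac1N\int w(DT^N)\,dm+CNm(J).$$
If $h\in\Symp(M)$ is supported in $J$ and $\|Dh^{\pm1}\|\le2$, then $|\Phi(Th,J)-\Phi(T,J)|\le Cm(J)$.}

\st{Proof.} The first inequality is subadditivity of $w$. For the second, cut each column into blocks of length $N$ and two shorter ends, and average over the $N$ possible cuttings. Finally, if $\tau$ is the first return map of $T$ to $J$, that of $Th$ is $\tau h$, and the orbits avoiding $J$ are unchanged. $\square$

\st{Definition 2.7.} Let $\mathbb B$ be the product of two closed unit balls of $\mathbb R^n$, with points $(u,v)$ and norm $\max(|u|,|v|)$. A \emph{window} is a smooth embedding of a neighborhood of $\mathbb B$ into $M$. A \emph{passage} of length $k$ from a window $\Psi$ to a window $\Psi'$ is a continuous map
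$$\Theta:\mathbb B\times Y\to\mathbb B\times Y,\qquad(u',v,y)\mapsto(u,v',y'),$$
where $Y$ is a finite-dimensional compact convex set, such that $y'=y$ implies
$$T^k\Psi(u,v)=\Psi'(u',v').\eqno(2.3)$$
The orbit segments so obtained are the \emph{segments} of the passage. A passage is \emph{smooth} if $Y$ is a point and $\Theta$ is a $C^1$ map into the interior of $\mathbb B$ with $\|D\Theta\|<1$.

\st{Lemma 2.8.} \emph{Every finite or infinite chain of consecutive passages is followed by an orbit made of their segments. For a cyclic chain of total length $N$, this orbit can be taken to satisfy $T^Ny=y$. Smooth passages persist under small perturbations of $T$.}

\st{Proof.} Take as unknowns the coordinates in all the windows and all the variables $y$. Put $v=0$ in the first window and $u=0$ in the last one, if these exist. The passages assign new values to the other unknowns, and the Schauder--Tychonoff theorem gives a fixed point.

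For a smooth passage, the solutions of (2.3) form a $C^1$ graph over $(u',v)$. So (2.3) is nondegenerate in $(u,v')$, and the implicit function theorem applies. $\square$

\st{Definition 2.9.} A \emph{triple} $\mathbf x=(x,V^u,V^s)$ consists of a point and two Lagrangian planes at it. Triples form a compact space, on which we fix a Riemannian distance. Write $T^j\mathbf x=(x_j,V^u_j,V^s_j)$. Let $\chi>0$ and $\zeta=\alpha\chi/6$. The triple is \emph{$(\chi,\ell)$-regular} if its planes are transverse and, for all $j\in\mathbb Z$ and $i\ge0$, the numbers
$$e^{\chi i}\|DT^i|_{V^s_j}\|,\qquad e^{\chi i}\|DT^{-i}|_{V^u_j}\|,\qquad R_T(x_j)$$
and the norms of both projections of $V^u_j\oplus V^s_j$ are at most $\ell e^{\zeta|j|}$. It is \emph{strongly regular} if $R'_T(x_j)$ satisfies the same bound.

\medskip
The planes of a regular triple consist of the vectors that decay in the past and in the future. So such a triple is determined by its point.

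\section{Main results}

\st{Theorem 3.1.} \emph{A generic $T\in\Symp(M)$ has the Lusin shadowing property. Moreover, if the pseudotrajectory has period $N$ and visits $G$, the point $y$ in $(2.1)$ can be chosen with $T^Ny=y$.}

\st{Theorem 3.2.} \emph{For a generic $T\in\Symp(M)$ and every $\eps>0$ there is $\delta>0$ with the following property. Let $\{x_k\}$ be a stationary random $\delta$-pseudotrajectory, and let the law of $x_0$ be $\delta$-close to $m$ in the Prokhorov metric. Then, with probability greater than $1-\eps$, there is a point $y$ such that
$$\liminf_{N\to\infty}\frac{\#\{0\le k<N:\ \rho(x_k,T^ky)<\eps\}}N>1-\eps.\eqno(3.1)$$
If the sequence is ergodic, this holds with probability one.}

\st{Proposition 3.3.} \emph{
\begin{enumerate}
\item There is a nonempty open subset of $\Symp(\mathbb T^4)$ in which no map has shadowing.
\item There is a nonempty $C^\infty$-open set of smooth area-preserving surface diffeomorphisms in which no map has Lusin shadowing.
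\end{enumerate}}

Theorem 3.1 rests on five lemmas. The first prevents cancellation between columns at a small cost in regularity.

\st{Lemma 3.4.} \emph{For small $\eta,\theta>0$ there is $C=C(\eta,\theta,\Lambda)$ with the following property. Let $T\in\Symp(M)$, let $J$ be an $s$-set, and let $\Gamma$ be a set of at most $1/s$ points. Then there is $h\in\Symp(M)$, supported in $J$, such that
\begin{enumerate}
\item $h$ is $\eta$-close to the identity and moves points by at most $s^{11}$;
\item $hx=x$ and $Dh(x)=I$ for $x\in\Gamma$;
\item $A(Th)\ge\Phi(T,J)-\theta-Cm(J)$;
\item $E_1(h)\le s+Cm(J)\log(1/s)$, and $\log(1+R'_h)$ is integrable.
\end{enumerate}}

\st{Lemma 3.5.} \emph{For every nonempty open $\mathcal U\subset\Symp(M)$ there is $\kappa\in(0,1)$ with the following property. For every $\beta>0$, some $g\in\mathcal U$ has $m\{\lambda_n>\kappa\}>1-\beta$ and integrable $\log(1+R'_g)$.}

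\medskip
The next statement is a connecting lemma that does not lose exponents.

\st{Lemma 3.6.} \emph{Let $E_\ell(T)<\infty$. Let $Z$ consist of finitely many hyperbolic periodic orbits and finitely many orbits heteroclinic or homoclinic to them, and let $p,p'\in Z$ be periodic. For every $\beta>0$ there is a $\beta$-modification of $T$, equal to $T$ near $Z$, with a transverse connecting orbit from the orbit of $p$ to that of $p'$.}

\medskip
The last two lemmas are versions of results of Katok [14] and Shilnikov [22]. To a triple $\mathbf c=(x,V^u,V^s)$ with transverse planes and a small $r>0$ we attach the window $\Psi_{\mathbf c}(u,v)=\exp_x(r(u+v))$. Here the two copies of $\mathbb R^n$ are identified isometrically with $V^u$ and $V^s$.

\st{Lemma 3.7.} \emph{Given $\chi,\ell,\eps$, there are $r$ and $k_0$, independent of $T$, with the following property. Let $k\ge k_0$, and let the triples $\mathbf x$ and $T^k\mathbf x$ be $(\chi,\ell)$-regular and $r^2$-close to $\mathbf c$ and $\mathbf c'$ respectively. Then every map close enough to $T$ has a passage of length $k$ from $\Psi_{\mathbf c}$ to $\Psi_{\mathbf c'}$ whose segments are pointwise $\eps$-close to $x,\dots,T^kx$. If both triples are strongly regular, $T$ has a smooth passage between these windows.}

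\st{Lemma 3.8.} \emph{For $i=1,2$, let $\Theta_i$ be a smooth passage from $\Psi_i$ to itself. Its fixed point gives a hyperbolic periodic point $p_i$. If there is a transverse connecting orbit from the orbit of $p_1$ to that of $p_2$, then there is a smooth passage from $\Psi_1$ to $\Psi_2$.}

\section{Random kicks}

Fix a partition of $M$ into finitely many pieces with piecewise smooth boundaries, each relatively compact in a Darboux chart. In Sections 4--6, cubes are coordinate cubes contained in these pieces. Singular values in the coordinates and in the metric differ by bounded factors.

Let $\mathbb J$ be the standard complex structure of $\mathbb R^d$. A compactly supported $C^2$ function $S$ with small second derivatives generates a symplectic diffeomorphism $h$ by
$$hx-x=\mathbb J\nabla S\big((x+hx)/2\big).\eqno(4.1)$$
Its inverse is generated by $-S$. Conversely, a symplectic $h$ close to the identity and supported in an embedded closed cube is generated by a function supported there.

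Let $Q$ be a cube of side $t$, centered at $0$, and let $\theta\le1/10$ and $a\le c\theta^3$. The points of $Q$ within $\theta t$ of $\partial Q$ form its \emph{collar}, and the others form its \emph{core}. Take a function $\vartheta$ supported inside the unit cube and equal to $1$ at distance at least $\theta/2$ from the boundary, with $|D^j\vartheta|\le C\theta^{-j}$ for $j\le3$. A \emph{kick} with collar $\theta$ and amplitude $a$ is the random map $h$ generated by
$$S(tz)=t^2\vartheta(z)\big(\langle b,z\rangle+\tfrac12\langle Xz,z\rangle\big).$$
Here $b$ is a vector, $X$ is a symmetric matrix, and $(b,X)$ is uniform in the ball of radius $a$. The maps $h$ and $h^{-1}$ have the same law, and
$$|hx-x|\le\theta t/2,\qquad\|Dh-I\|\le Ca\theta^{-2},\qquad\|D^2h\|\le C/t.$$
On the core, $Dh$ is the Cayley transform $\mathcal C(X)=(I-\mathbb JX/2)^{-1}(I+\mathbb JX/2)$. For fixed $X$ and a point $x$ of the core, the map $b\mapsto(hx-x)/t$ is affine with determinant close to $1$. This gives the following property.

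\medskip\noindent
(K) \emph{For $x$ in the core, the density of $((hx-x)/t,X)$ is at most $C$ times the uniform density on a product of balls of radius $Ca$. In particular, $hx$ has density at most $C(at)^{-d}$.}

\st{Lemma 4.1.} \emph{Let $P,P'$ be symplectic matrices and let $X$ be uniform in the ball of radius $a\le1/2$. Then}
$$\mathbb E\,\big(w(P)+w(P')-w(P'\mathcal C(X)P)\big)^+\le C\log(1/a).$$

\st{Proof.} Let $e$ be a top output singular vector of $\wedge^nP$ and $e'$ a top input singular vector of $\wedge^nP'$. By the symplectic singular value decomposition, both can be taken to be unit $n$-vectors of Lagrangian planes. We have
$$w(P'\mathcal C(X)P)\ge w(P)+w(P')+\log|\langle\wedge^n\mathcal C(X)e,e'\rangle|.$$
The scalar product, multiplied by $\det(I-\mathbb JX/2)^n$, is a polynomial $p(X)$ of degree at most $nd$. It is not identically zero, because the symplectic group is connected and acts transitively on Lagrangian planes. By compactness, its norm is bounded away from zero and infinity.

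For polynomials of bounded degree, the mean of $\log|p|$ over the unit ball is at least $\log\|p\|-C$. It remains to apply this to $p(aX)$, whose norm is at least $ca^{nd}$. $\square$

\st{Lemma 4.2.} \emph{Let $\xi_j$ be independent symplectic matrices with a common law $\nu$ that dominates a positive multiple of Haar measure near $I$. There is $\kappa\in(0,1)$ such that, as $r\to\infty$,
$$\mathbb P\big(\sigma_n(P_r\xi_r\cdots P_1\xi_1)\le e^{4\kappa r}\big)\to0$$
uniformly in the symplectic matrices $P_j$.}

\st{Proof.} Let $W$ be an isotropic subspace of dimension $n-1$, and let $W^\omega$ be its symplectic orthogonal. The plane $(W\oplus\mathbb JW)^\perp$ is isometric to $W^\omega/W$. Let $SL(2,\mathbb R)$ act on this plane through a measurably chosen unitary frame, and trivially on $W\oplus\mathbb JW$. Let $\xi'$ and $s$ be independent and Haar distributed in small neighborhoods of the identity in the symplectic group and in $SL(2,\mathbb R)$. There is $c_0>0$, independent of $W$, such that $\nu$ dominates $c_0$ times the law of $\xi's$.

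Take a random $W_0$ with the $U(n)$-invariant law, and define $W_j=P_j\xi_jW_{j-1}$. Generate $\xi_j$ as follows. With probability $c_0$ put $\xi_j=\xi'_js_j$, using $W_{j-1}$. Otherwise use the remaining part of $\nu$. The $\xi_j$ are then independent of each other and of $W_0$, with law $\nu$. The subspaces $W_j$ do not depend on the matrices $s_j$.

Let $\Pi$ be the product in the statement, and condition on everything except the $s_j$. The induced map $\overline\Pi:W_0^\omega/W_0\to W_r^\omega/W_r$ is a product of $k$ independent copies of $s$, alternating with fixed elements of $SL(2,\mathbb R)$. With probability tending to one, $k\ge c_0r/2$. The operator $\varphi\mapsto\mathbb E\,\varphi\circ s$ on $L^2(\mathbb R^2)$ has norm $\gamma<1$, see [12], while fixed matrices act unitarily. Hence, for $v$ uniform in the annulus $1\le|v|\le2$,
$$\mathbb P\big(|\overline\Pi v|\le\gamma^{-k/2}\big)\le C\gamma^{k/2}.$$
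Let $e_0$ be the unit $(n-1)$-vector of $W_0$, and let $e$ be an isotropic top input singular vector of $\wedge^{n-1}\Pi$. The Jacobian of $\Pi$ on $W_0\oplus\mathbb Rv$ gives
$$\sigma_1\cdots\sigma_n\ge\Jac(\Pi|_{W_0})\,|\overline\Pi v|/2\ge\sigma_1\cdots\sigma_{n-1}\,|\langle e_0,e\rangle|\,|\overline\Pi v|/2.$$
As $W_0$ is independent of $\Pi$, the variable $|\langle e_0,e\rangle|$ has a fixed law with no atom at zero. The lemma follows. $\square$

\section{Proof of Lemma 3.4}

We remove the junctions between columns a few at a time, protecting each removed junction by a kick. Put
$$q_k=qk^{-2/3},\qquad a_k=c\eta k^{-2}q_k^6,\qquad t_k=s^{D(2k)^2},\qquad t'_k=s^{D(2k+1)^2}.$$
The small number $q$ will depend on $\theta$, and $D$ is large depending on $q$ and $\eta$. In particular, $(t'_k/a_kt_k)^d\le q_k^2$ for all $k\ge1$.

Let $J_0=J$ and $T_0=T$. We construct smooth maps $h_k$ supported in $J_{k-1}$, and sets $J_k$ obtained from $J_{k-1}$ by removing open cubes of side $t'_k$. With $T_k=T_{k-1}h_k$, they will satisfy
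$$m(J_{k-1})/2\le m(J_k)\le(1-cq_k)\,m(J_{k-1}),\eqno(5.1)$$
$$\Phi(T_k,J_k)\ge\Phi(T_{k-1},J_{k-1})-Cq_k^2-Cm(J_{k-1})\log(1/a_k).\eqno(5.2)$$
Here $c$ and $C$ do not depend on $q$, $\eta$ or $D$.

\st{1. The random construction.} Call \emph{large} the cubes of a grid of side $t_k$ contained in $J_{k-1}\setminus\Gamma$. The $Ct_k$-neighborhood of $\partial J_{k-1}$, of $\Gamma$ and of the boundaries of the pieces has measure at most $Ct_k/t'_{k-1}$. On the other hand, $m(J_{k-1})\ge c2^{-k}s^d$. So the large cubes cover at least half of $J_{k-1}$, and
$$m(U_{t_k}(J_{k-1}))\le2m(J_{k-1}).\eqno(5.3)$$
Let $\varphi$ consist of independent kicks in the large cubes, with collar $1/10$ and amplitude $a_k$.

In each large cube take a randomly translated grid of side $t'_k$. Consider its cubes contained in the concentric cube of side $t_k/2$, and \emph{select} each of them independently with probability $q_k$. Let $\psi$ consist of independent kicks in the selected cubes, with collar $q_k^2$ and amplitude $a_k$. It is independent of $\varphi$. Put $h_k=\varphi\psi$, and remove the interiors of the selected cubes to get $J_k$. By Chebyshev's inequality, (5.1) holds with probability greater than $1/2$.

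\st{2. Bad columns.} Let $\tau$ be the first return map of $T_{k-1}$ to $J_{k-1}$. Fix $z\in J_{k-1}$. The four junctions nearest to its column along the new orbit are
$$x_{-1}=h_k^{-1}\tau^{-1}x_0,\qquad x_0=h_k^{-1}z,\qquad x_1=\tau z,\qquad x_2=\tau h_kx_1.$$
Call $z$ \emph{bad} if two consecutive ones lie in selected cubes, or if $x_0$ or $x_1$ lies in the collar of a selected cube. We claim that
$$\mathbb P(z\text{ is bad})\le Cq_k^2.\eqno(5.4)$$

The points $x_1$ and $\psi x_0=\varphi^{-1}z$ are independent of the random grids. So the collars contribute at most $Cq_k^2$.

Next consider two consecutive junctions in different selected cubes, and condition on $\varphi$ and the grids. This determines the cubes of $x_0$ and $x_1$. The kick in the cube of $x_1$ then determines the cube of $x_2$, and the kick in the cube of $x_0$ determines that of $x_{-1}$. Each pair therefore contributes at most $q_k^2$.

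Finally, suppose that two consecutive junctions lie in the same selected cube. Write $B(x)=B(x,Ct'_k)\cap J_{k-1}$. For the pairs $(x_0,x_1)$, $(x_1,x_2)$ and $(x_{-1},x_0)$ we get, respectively,
$$\varphi^{-1}z\in B(x_1),\qquad\varphi(\psi x_1)\in\tau^{-1}B(x_1),\qquad\varphi^{-1}z\in\psi\tau B(z).$$
In each case the argument of $\varphi^{\pm1}$ lies in the core of a large cube. Condition on $\psi$. The three sets are then fixed, and have measure at most $C(t'_k)^d$ because $\tau$ and $\psi$ preserve $m$. By (K), each event has probability at most $C(t'_k/a_kt_k)^d\le Cq_k^2$. This proves (5.4).

\st{3. The loss.} A column that is not bad either is a column over $J_k$, or forms one with a single neighbor. In the second case the junction $x$ between them lies in the core of a selected cube. Put $P=D(\tau\varphi)$ and $x^-=(\tau\varphi)^{-1}x$. The loss at this junction is at most
$$\Delta(x)=\Big(w(P(x^-))+w(P(\psi x))-w\big(P(\psi x)D\psi(x)P(x^-)\big)\Big)^+.$$
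Since $w\ge0$ and $F_n\ge0$, we obtain
$$\Phi(T_{k-1},J_{k-1})-\Phi(T_k,J_k)\le Cm(J_{k-1})+n\Lambda\int_{\rm bad}r\,dm+\int_{\rm selected\ cores}\Delta\,dm.$$
By (5.4) and $\int r\,dm\le1$, the middle term has expectation at most $Cq_k^2$. Given $\varphi$, the matrix $P(x^-)$ is fixed and $P(\psi x)$ depends only on the point $\psi x$. So (K) and Lemma 4.1 bound the conditional expectation of $\Delta(x)$ by $C\log(1/a_k)$. By Markov's inequality, (5.2) holds with probability greater than $1/2$. We fix a realization satisfying both (5.1) and (5.2).

\st{4. The limit.} Choose $q$ so that $C\sum q_k^2\le\theta$. From now on, constants may depend on $\eta$ and $\theta$. By (5.1),
$$m(J_k)\le Ce^{-ck^{1/3}}m(J).\eqno(5.5)$$
Summing (5.2) gives $\Phi(T_k,J_k)\ge\Phi(T,J)-\theta-Cm(J)$.

The map $H_k=h_1\cdots h_k$ satisfies $\|D^2H_k\|\le C/t'_k$, while $h_{k+1}$ moves points by at most $Ct_{k+1}$. Together with the choice of $a_k$, this shows that $H_k$ converges in $C^1$ to a map $h$ satisfying item 1. Item 2 holds because each $h_k$ is the identity near $\Gamma$.

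The map $H_k^{-1}h$ is supported in $J_k$. By Lemma 2.6,
$$\frac1N\int w(D(Th)^N)\,dm\ge\Phi(T_k,J_k)-CNm(J_k).$$
Letting $k\to\infty$ and taking the infimum over $N$ gives item 3.

If $x\notin U_{t_{k+1}}(J_k)$, then $h=H_k$ on $B(x,t_{k+1})$, and so $R'_h(x)\le C/t_{k+1}$. By (5.3) and (5.5), the function $\log(1+R'_h)$ is integrable, and its integral over $U_s(J)$ is at most
$$C\sum_{k\ge0}m(J_k)\log(1/t_{k+2})\le Cm(J)\log(1/s).$$
Outside $U_s(J)$ we have $R_h\le s^{11}/s^{1+\alpha}\le s$. Item 4 follows. $\square$

\section{Proof of Lemma 3.5}

By [25] and [21], $\mathcal U$ contains a smooth map $f$ with at most countably many periodic points. Fix $\eta$ so that composing $f$ with two maps $\eta$-close to the identity gives a map in $\mathcal U$. Let $\nu$ be the law of the derivative of a kick with collar $1/10$ and amplitude $c\eta$, at a uniformly distributed point of its cube. Lemma 4.2 applies to $\nu$ and defines $\kappa$. Take a small $\theta$ and then a large integer $L$.

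As $f$ is almost everywhere aperiodic, there is a measurable set $B$ meeting almost every orbit, with return times $r\in[L,2L)$. Take an $s$-set $J$ with $m(J\triangle B)<\theta/L^2$. Then take a grid so fine that, for $z\in B$ outside a set of measure $\theta/L$, the points $f^jz$, $0\le j\le2L$, lie in the interiors of distinct cubes. Call these cubes cells.

In each cell, independently, take a randomly translated grid of side $t$. Put independent kicks as above in its cubes contained in the cell. Let $\varphi$ be the resulting map, and let $g_0=f\varphi$. As $t\to0$, the map $g_0$ converges uniformly to $f$.

For $z$ as above and small $t$, the orbit of $z$ under $g_0$ visits the same distinct cells. Its position in each of them is independent of the grid and the kicks there. So the derivatives of $\varphi$ along this orbit are independent with law $\nu$. Also, for $z\in B$ outside a set of measure $C\theta/L$, the point $z$ lies in $J$ and first returns to $J$ under $g_0$ at time $r(z)$. By Lemma 4.2 and Fubini's theorem, there is a realization for which the columns over $J$ with $r\ge L$ and $\sigma_n(Dg_0^r)\ge e^{3\kappa r}$ fill a set of measure at least $1-C\theta$.

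Let $g=g_0h$, where $h$ is given by Lemma 3.4. Since $g_0$ is smooth, $\log(1+R'_g)$ is integrable. Since $m(J)\le2/L$ and $L$ is large, Lemmas 2.6 and 3.4 give
$$\Phi(g,J)-A(g)\le3\theta.\eqno(6.1)$$
The columns of $g$ are those of $g_0$ with their first points moved. So the columns with $\sigma_n(Dg^r)\ge e^{2\kappa r}$ fill a set of measure at least $1-C\theta$. Let $\phi(x)$ be the frequency of visits of $x$ to this set.

Let $\overline w_j$ be the Birkhoff average of the function equal to $w_j(Dg^r)$ on $J$ and to zero elsewhere. On $\widehat J$ we have $F_j\le\overline w_j$ and $\overline w_n-\overline w_{n-1}\ge2\kappa\phi$. Hence
$$\lambda_n=F_n-F_{n-1}\ge2\kappa\phi-(\overline w_n-F_n).$$
By (6.1), the nonnegative function $\overline w_n-F_n$ has integral at most $3\theta$ over $\widehat J$. Also $\int(1-\phi)\,dm\le C\theta$. Therefore $m\{\lambda_n\le\kappa\}\le C\theta/\kappa$, which is less than $\beta$ for small $\theta$. $\square$

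\section{Proof of Lemma 3.6}

We use Lemma 3.4 in the following way. Let $h'$ be close to the identity and supported in an $s$-set $J$. By Lemma 2.6, $\Phi(Th',J)\ge A(T)-Cm(J)$. Applying Lemma 3.4 to $Th'$ gives a map $Th'h$, which we call the \emph{repair} of $Th'$. Fix $\eta$ and $\theta$ small in terms of $\beta$. By (2.2), the repair is a $\beta$-modification of $T$ once $h'$ is close enough to the identity and
$$E_1(h')\quad\text{and}\quad m(J)\log(1/s)\quad\text{are small enough.}\eqno(7.1)$$

Choose distinct points $x^-\in W^u(p)\setminus Z$ and $x^+\in W^s(p')\setminus Z$. Join them by a smooth arc $\gamma$ that avoids the countable compact set $Z$. Let $Z'$ be the union of $Z$, the backward orbit of $x^-$ and the forward orbit of $x^+$.

\st{1. Removing periodic points from $\gamma$.} Suppose that $\gamma$ has no periodic points of period less than $k$. The fixed points of $T^k$ on $\gamma$ form a compact set disjoint from $Z'$. Cover it by the interiors of finitely many closed subarcs $I$. We choose them so that each has a neighborhood, in a Darboux chart, whose closure is disjoint from $Z'$ and from its own first $k-1$ iterates.

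Consider one subarc $I$, a small $s$ and a vector $b$ with $|b|\le s^4$. Cutting off a linear generating function gives a map $h_b$, supported in $U_s(I)$ and equal to $x+b$ on $I$. It tends to the identity in $C^2$ as $s\to0$. For $x\in I$ we have $(Th_b)^kx=T^k(x+b)$.

The vectors $T^{-k}x-x$, where defined, form a Lipschitz image of a subset of $I$. Its $s^{10}$-neighborhood has volume $O(s^{10(d-1)})=o(s^{4d})$. So we can choose $b$ with $\rho((Th_b)^kx,x)\ge cs^{10}$ on $I$. Repair $Th_b$ in an $s$-set $J$ with $U_s(I)\subset J\subset U_{3s}(I)$. Then $m(J)=O(s^{d-1})$, so (7.1) holds for small $s$. The repair moves points by at most $s^{11}$, so its $k$-th iterate has no fixed point on $I$.

Absence of fixed points of a given iterate on a compact set is an open condition. We treat all subarcs and all $k$ in turn, by modifications of rapidly decreasing size supported close to $\gamma$. By the semicontinuity of $A$ and $E_\ell$, the limit is a $\beta/2$-modification. It equals $T$ on $Z'$ and near $Z$, and has no periodic points on $\gamma$. We denote it again by $T$.

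\st{2. Perturbation boxes.} We need two results of Bonatti and Crovisier.

\medskip\noindent
(I) [8, Th\'eor\`eme 2.1 and Section 2], and [4] for the symplectic case. \emph{Given $T$ and $\eta>0$, there are an integer $N$ and a finite atlas with the following property. Give each open coordinate cube $Q$ its standard tiling by cubes whose sides are comparable to their distances from $\partial Q$. Take finitely many cubes such that the sets $T^j\overline Q$, $0\le j\le N$, are pairwise disjoint. Let $x_0,\dots,x_l$ have its ends outside these sets, and let $Tx_i$ and $x_{i+1}$ always coincide or lie in one tile. Then $(Th)^{l'}x_0=x_l$ for some $0<l'\le l$ and some symplectic $h$ that is $\eta$-close to the identity and supported in these sets.}

\medskip\noindent
(II) [8, Lemme 3.7], applied to a finite cover. \emph{For every $H$ there is $H'$ with the following property. If a compact set $K$ has no periodic points of period at most $H'$, then some open set $U$, disjoint from its first $H$ iterates, meets the orbit of every point of $K$.}

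\medskip
Fix a small $\eta$ and the corresponding $N$, and put $k=3d+1$. Let $K$ be a thin connected compact neighborhood of $\gamma$ with smooth boundary, disjoint from $Z$. Apply (II) with $H=k(N+1)$. Since $Z$ is invariant, there is a compact set $U_0\subset U\setminus Z$ that every point of $K$ visits within a bounded positive or negative time. Constants below may depend on these data, but not on the small parameter $t$. Put $\delta=t^{3/2}$.

We claim that there are cubes of side at most $t$, disjoint as required in (I), and a constant $I_0$ such that:
\begin{itemize}
\item the sets $T^j\overline Q$, $0\le j\le N$, avoid a fixed neighborhood of $Z$;
\item for every $x\in K$, some $T^iB(x,3\delta)$ with $|i|\le I_0$ lies in one tile.
\end{itemize}

Cover $M$ by balls $B(c_i,r)$ whose doubles lie in charts of (I). Choose $r'$ uniformly in $[r,3r/2]$, and partition $M$ into the sets $B(c_i,r')\setminus\bigcup_{j<i}B(c_j,r')$. In each of them take the cubes of a randomly translated grid of side $t$ contained in it, and shrink these cubes by $\delta$. A given ball of radius $C\delta$ fails to lie in one tile with probability
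$$O\big(t+(\delta/t)\log(t/\delta)\big)=O\big(t^{1/2}\log(1/t)\big).$$
Make this choice independently for $j=0,\dots,k-1$. From the $j$-th family keep the cubes that meet $T^{j(N+1)}U_0$. For small $t$, disjointness and the first property hold.

For a point $x$ of a $\delta$-net in $K$, the iterates of $B(x,4\delta)$ have $k$ independent chances to lie in a tile. The net has $O(t^{-3d/2})$ points, and $t^{-3d/2}(t^{1/2}\log(1/t))^k\to0$. This proves the claim.

\st{3. A pseudotrajectory with few jumps.} For every measurable $W\subset K$,
$$m(K\cap U_\delta(W))\ge\min\{(1+c\delta)\,m(W),\ 2m(K)/3\}.\eqno(7.2)$$
This is the $L^1$ Poincar\'e inequality in $K$, applied to $(1-\rho(\cdot,W)/\delta)^+$.

Let $\tau$ be the first return map of $T^{2I_0+2}$ to $K$, restricted to the points with return time at most $\delta^{-d-2}$. The omitted points have measure at most $\delta^{d+2}$. Put $W_0=K\cap B(x^-,\delta)$ and $W_{j+1}=K\cap U_\delta(\tau W_j)$. As $m(W_0)\ge c\delta^d$, inequality (7.2) gives $m(W_j)>m(K)/2$ for some $j\le C\delta^{-1}\log(1/\delta)$. The same construction from $x^+$ with $\tau^{-1}$ gives a second set of measure greater than $m(K)/2$. These two sets meet.

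We obtain a $2\delta$-pseudotrajectory from $x^-$ to $x^+$ of length at most $t^{-C}$, with at most $Ct^{-3/2}\log(1/t)$ jumps. The jumps occur in $K$ and are more than $2I_0+1$ steps apart. Extend it by fixed segments of the backward orbit of $x^-$ and the forward orbit of $x^+$, so long that the remaining tails avoid all the sets $T^j\overline Q$.

By the claim, each jump can be moved by at most $I_0$ steps so that it takes place within a tile. Apply (I), using only the cubes that contain jumps. We get $h$ and an orbit segment $\Gamma$ of $Th$ joining the two tails, with $\#\Gamma\le t^{-C}$. The map $h$ is supported in at most $Ct^{-3/2}\log(1/t)$ disjoint sets $\Omega$, each uniformly bi-Lipschitz to a cube of side $t$.

\st{4. Smoothing.} In each $\Omega$, let $S$ generate $h$ by (4.1). Let $F$ consist of the complement of the interior of $\Omega$ and the midpoints $(x+hx)/2$, $x\in\Gamma\cap\Omega$. Take a Whitney decomposition of the complement of $F$. Glue the second order Taylor polynomials of $S$ at the centers of its cubes by the Whitney partition of unity. The resulting $C^2$ function $\widetilde S$ has the same $2$-jet as $S$ on $F$, and
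$$|D^2\widetilde S|\le C_M\eta,\qquad|D^3\widetilde S|\le C_M\eta/\mathrm{dist}(\cdot,F),$$
where $C_M$ depends only on $M$. So the generated map $\widetilde h$ agrees with $h$ on $\Gamma$, and is as close to the identity as we wish if $\eta$ is small.

Let $\Sigma$ be the union of $\Gamma$ and all the boundaries $\partial\Omega$. Then $R_{\widetilde h}\le C/\rho(\cdot,\Sigma)$, and $m(U_r(\Sigma))\le t^{-C}r$ for all $r>0$. Let $V$ be the $t^{7/8}$-neighborhood of $\bigcup\Omega$. Since $d\ge2$,
$$m(V)\le Ct^{7d/8-3/2}\log(1/t)\le Ct^{1/4}\log(1/t).$$
Hence $\int_V\log(1+R_{\widetilde h})\,dm\le Cm(V)\log(1/t)+o(1)$, which tends to zero with $t$. The map $\widetilde h$ moves points by at most $Ct$, so outside $V$ we have $R_{\widetilde h}\le Ct^{1-7(1+\alpha)/8}=Ct^{3/80}$. Thus $E_1(\widetilde h)\to0$.

\st{5. Transversality and repair.} Take $s=t^C\le t$ with $\#\Gamma\le1/s$. Compose $\widetilde h$ with an arbitrarily $C^2$-small symplectic map that fixes the first point of $\Gamma$. We take it supported in a ball of radius less than $s$ containing no other point of the orbit. Its derivative at that point can be chosen to make the connection transverse.

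Cover the supports by an $s$-set $J$ lying in their $2s$-neighborhood. This set avoids $Z$ and the two tails, and $m(J)\log(1/s)\to0$ as $t\to0$. So (7.1) holds, and the repair with exceptional set $\Gamma$ is a $\beta/2$-modification. By item 2 of Lemma 3.4, it preserves the connecting orbit and the derivatives along it. The connection therefore remains transverse. $\square$

\section{Proofs of Lemmas 3.7 and 3.8}

\st{Proof of Lemma 3.7.} Constants here depend only on $\chi$, $\ell$ and $\Lambda$. Put $x_j=T^jx$ and $d_j=\min(j,k-j)$. Both ends are regular, so the bounds of Definition 2.9 hold at $x_j$ with $\ell e^{\zeta d_j}$.

For $0<j<k$ use the chart $\exp_{x_j}$. For $j=0$ use the exponential map at the point of $\mathbf c$, preceded by a linear map that carries the planes of $\mathbf x$ isometrically onto those of $\mathbf c$. This chart can be taken $Cr^2$-close to $\exp_{x_0}$ in $C^1$. Do the same for $j=k$ and $\mathbf c'$. In these charts $T$ has the form $y\mapsto DT(x_j)y+\varphi_j(y)$, where
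$$|\varphi_j(y)|\le Ce^{\zeta d_j}|y|^{1+\alpha},$$
with an additional term $Cr^2$ for $j=0$ and $j=k-1$.

Let $Y$ be the set of sequences $y_j\in T_{x_j}M$, $0\le j\le k$, with $|y_j|\le(2\ell+1)re^{-\chi d_j/2}$. Let $\pi^u,\pi^s$ denote the projections. For $v\in V^s_0$ and $u'\in V^u_k$ of norm at most $1$, put
$$y'_j=rDT^jv+rDT^{j-k}u'+\sum_{0\le i<j}DT^{j-i-1}\pi^s\varphi_i(y_i)-\sum_{j\le i<k}DT^{j-i-1}\pi^u\varphi_i(y_i),$$
and let $u=\pi^uy'_0/r$ and $v'=\pi^sy'_k/r$.

The first two terms together are at most $2\ell re^{-\chi d_j}$. Since $3\zeta=\alpha\chi/2$, the two sums are at most
$$Cr^{1+\alpha}\sum_ie^{-\chi|i-j|}\,e^{3\zeta d_i-(1+\alpha)\chi d_i/2}\le Cr^{1+\alpha}e^{-\chi d_j/2}.$$
Also $|u|,|v'|\le\ell e^{-\chi k}+Cr^\alpha$. For small $r$ and large $k_0$, we have thus defined a continuous map of $\mathbb B\times Y$ into its interior. If $y'=y$, then $y$ is an orbit segment written in the charts, and (2.3) holds. It lies within $Cr<\eps$ of $x_0,\dots,x_k$. For a nearby map only the $\varphi_j$ change, by uniformly small amounts, so the same formulas define a passage.

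In the strongly regular case we also have $\|D\varphi_j(y_j)\|\le Cr^\alpha e^{-2\zeta d_j}$ on $Y$. The same summation shows that $y\mapsto y'$ has Lipschitz constant $Cr^\alpha$ in the norm $\max_je^{\chi d_j/2}|y_j|/r$. Its fixed point is a $C^1$ function of $(u',v)$ with derivative bounded by $C$. Substituting it gives a $C^1$ map $(u',v)\mapsto(u,v')$ with derivative at most $\ell e^{-\chi k}+Cr^\alpha<1$. $\square$

\st{Proof of Lemma 3.8.} The inequality $\|D\Theta_i\|<1$ means that the cone $|dv|\le|du|$ is preserved and expanded along the passage, and the opposite cone is preserved and expanded backwards. So $p_i$ is hyperbolic. By the graph transform, its local invariant manifolds in the window are graphs $u=\phi_i^s(v)$ and $v=\phi_i^u(u)$ over the unit ball. These functions have derivatives of norm less than $1$ and values in the open unit ball.

Going $j$ times through $\Theta_i$ gives a smooth passage $\Theta_i^{(j)}$, the intermediate coordinates being found by the contraction principle. By the inclination lemma, $\Theta_i^{(j)}(u',v)\to(\phi_i^s(v),\phi_i^u(u'))$ in $C^1$ as $j\to\infty$.

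For some $l$, the transverse connection gives a nondegenerate interior solution $(u_1,v_2)$ of
$$T^l\Psi_1(u_1,\phi_1^u(u_1))=\Psi_2(\phi_2^s(v_2),v_2).$$
Replace $\phi_1^u(u_1)$ by the second component of $\Theta_1^{(j)}(u_1,v)$, and $\phi_2^s(v_2)$ by the first component of $\Theta_2^{(j)}(u',v_2)$. For large $j$ the new equation has a nearby solution. It is a $C^1$ function of $(u',v)\in\mathbb B$, with derivative tending to zero.

The two remaining components define a map $(u',v)\mapsto(u,v')$ satisfying (2.3). It converges in $C^1$ to $(\phi_1^s(v),\phi_2^u(u'))$, so it is a smooth passage for large $j$. $\square$

\section{Lusin shadowing is $C^1$-generic. Proof of Theorem 3.1}

Fix $\eps>0$ and a nonempty bounded open set $\mathcal U\subset\Symp(M)$. By Baire's theorem, it suffices to find a nonempty open subset of $\mathcal U$ in which the conclusion holds for this $\eps$.

Abdenur and Crovisier [1] proved that, for a generic symplectic diffeomorphism, $M$ is a homoclinic class of period one. In particular, there are two hyperbolic periodic orbits with coprime periods. Shrinking $\mathcal U$, we may assume that all its maps have such a pair.

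Let $\kappa$ be given by Lemma 3.5. Put
$$\chi=\kappa/2,\qquad\zeta=\alpha\chi/6,\qquad\zeta'=\zeta/(4\Lambda),\qquad\eps_1=\eps/10,\qquad\beta=\zeta'\eps_1/10.$$
Take the map $g$ given by Lemma 3.5 for this $\beta$. Let $\mu$ be the image of the restriction of $m$ to $\{\lambda_n>0\}$ under the Oseledets map $x\mapsto(x,E^u(x),E^s(x))$.

Call a triple \emph{good} for a map $T$ if its projections have norms less than $L$ and
$$\|DT^L|_{V^s}\|<e^{-\kappa L},\qquad\|DT^{-L}|_{V^u}\|<e^{-\kappa L}.$$
Fix $L$ so that the triples good for $g$ have $\mu$-measure greater than $1-2\beta$. Fix $\ell_0$ with $\int\log(1+(R_g+R'_g)/\ell_0)\,dm<\beta$. Put $\ell=e\max(\ell_0,L,e^{4\Lambda L})$. Regularity will refer to the constants $(\chi,\ell)$.

\st{Lemma 9.1.} \emph{Let $E_{\ell_0}(T)<\beta$. Let $\mu'$ be a $T$-invariant measure on triples whose projection is at most $m$, and let the good triples have measure greater than $1-2\beta$. Then the regular triples have measure greater than $1-\eps_1$.}

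\st{Proof.} We use the maximal ergodic inequality. Outside a set of measure $4\beta/\zeta'$, each of the intervals $[0,N-1]$ and $[1-N,0]$, for every $N\ge1$, contains at most $\zeta'N$ instants at which the triple is not good. An interval $[j-i,j+i]$ then contains at most $b=2\zeta'(|j|+i+1)$ such instants.

Cut $[j,j+i]$ into blocks of length $L$ and two shorter ends, so that at most $b/L$ blocks start at such instants. This gives
$$\log\|DT^i|_{V^s_j}\|\le4\Lambda L-\kappa i+2\Lambda b\le4\Lambda L+1+\zeta|j|-\chi i.$$
The estimate for $V^u$ is the same. There is a good instant within $\zeta'(|j|+1)$ of $j$, and the projections grow by at most $e^{2\Lambda}$ per step. So they satisfy the required bound too.

Finally, the bound on $R_T$ fails for some $j$ on a set of measure at most
$$\sum_jm\{\log(1+R_T/\ell_0)>1+\zeta|j|\}\le3\beta/\zeta.$$
It remains to note that $2\beta+4\beta/\zeta'+3\beta/\zeta<\eps_1$. $\square$

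\st{1. Connecting the windows.} The same proof, with $R_g+R'_g$ in place of $R_T$, shows that the strongly regular triples of $g$ have $\mu$-measure greater than $1-\eps_1$. Take $r$ and $k_0$ from Lemma 3.7 for $\chi,\ell,\eps_1$. Restrict $\mu$ to the strongly regular triples, and cover the support of this restriction by finitely many open balls of radius $r^2$ centered in it. Let $\mathcal O$ be their union.

By Poincar\'e recurrence and Lemma 3.7, the window at each center has a smooth passage to itself. Add two small windows adapted to the periodic orbits with coprime periods. They have smooth passages to themselves whose lengths are these periods. Let $p_1,\dots,p_l$ be the periodic points of all these windows.

Apply Lemma 3.6 with the constant $\ell_0$ to the pairs $(p_1,p_2),\dots,(p_l,p_1)$ in turn. We keep all the periodic orbits and earlier connections in $Z$. For every $i$ we obtain a $1/i$-modification $g_i$ of $g$ that has all $l$ transverse connections.

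For large $i$ the passages from the windows to themselves persist, with the same periodic points. By Lemma 3.8, the windows and finitely many smooth passages of $g_i$ form a strongly connected graph. It has cycles of coprime lengths. So there is $n_0=n_0(i)\ge1$ such that any two windows are joined by chains of passages of every total length at least $n_0$.

\st{2. Most points still use these windows.} At each point choose Lagrangian planes on which $Dg_i^N$ has the largest and the smallest Jacobian. Lift $m$ to these triples, average over $N$ iterates, and pass to a limit. We obtain a $g_i$-invariant measure $\mu_i$ that projects to $m$ and satisfies
$$\int\log\Jac(Dg_i|_{V^u})\,d\mu_i=A(g_i)=-\int\log\Jac(Dg_i|_{V^s})\,d\mu_i.$$
We may assume that $\mu_i\to\mu_\infty$. Since $A(g_i)\to A(g)$, the same identities hold for $g$ and $\mu_\infty$.

The Birkhoff average of $\log\Jac(Dg|_{V^u})$ is at most $F_n$, so it equals $F_n$ almost everywhere. Forward and backward averages coincide. Hence $\Jac(Dg^{-N}|_{V^u})$ decays at the rate $F_n$. Where $\lambda_n>0$, the only $n$-plane with this rate is $E^u$. Likewise $V^s=E^s$ there. Thus $\mu_\infty\ge\mu$.

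Goodness is an open condition on the map and the triple. So, for large $i$, Lemma 9.1 applies to $g_i$ and $\mu_i$, and $\mu_i(\mathcal O)>1-\eps_1$. Fix such an $i$ and put $T=g_i$. Let $X$ be the set of points that carry a regular triple of $T$ lying in $\mathcal O$. Then $m(X)>1-2\eps_1$. By Lemma 3.7, every orbit segment of length at least $k_0$ with both ends in $X$ gives a passage between two of our windows.

\st{3. The set $G$.} Periodic points in $X$ are hyperbolic, so they have measure zero. Hence there is $B\subset X$ with $m(B)<\eps_1/(n_0+k_0)$ that meets the orbit of almost every point of $X$.

For $z\in B$ with return time $r(z)$, let $k(z)$ be the largest $k\in[k_0,r(z)-n_0]$ with $T^kz\in X$. Discard $z$ if there is no such $k$. The segments $z,\dots,T^{k(z)}z$ omit at most $n_0+k_0$ points of $X$ in each column. So they fill a set of measure greater than $1-3\eps_1$.

Choose finitely many disjoint nonempty compact sets $K_a\subset B$ such that:
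\begin{itemize}
\item $k(z)$ has a constant value $k_a$ on $K_a$;
\item the sets $T^jK_a$, $0\le j\le k_a$, have diameters less than $\eps_1$;
\item the union $G_0$ of all these sets has measure greater than $1-4\eps_1$.
\end{itemize}
The compact sets $T^jK_a$, $0\le j<k_a+n_0$, are pairwise disjoint. Let $\gamma<\eps_1$ be less than half of their mutual distances. For each $a$, fix the passage along the segment of one point of $K_a$.

Choose a neighborhood $G$ of $G_0$, a neighborhood $\mathcal V\subset\mathcal U$ of $T$ and $\delta>0$, all so small that the following holds for $T'\in\mathcal V$. First, all our finitely many passages persist. Second, if a $\delta$-pseudotrajectory of $T'$ has $x_k\in G$, then there are $a$ and $b\in[k-k_a,k]$ with
$$\rho(x_{b+j},T^jK_a)<\gamma\qquad(0\le j<k_a+n_0).\eqno(9.1)$$

Given a $\delta$-pseudotrajectory of $T'$, consider all the intervals $[b,b+k_a+n_0)$ on which (9.1) holds. By the choice of $\gamma$, two of them either coincide, with the same $a$, or are disjoint. On each $[b,b+k_a]$ use the passage of $K_a$. The gaps between these passages have lengths at least $n_0$, so we can fill them with the chains of Step 1.

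Lemma 2.8 gives an exact trajectory of $T'$ that follows the whole chain. Whenever $x_k\in G$, its distance from $x_k$ is at most $\gamma+2\eps_1<\eps$. If the pseudotrajectory has period $N$ and visits $G$, the family of intervals has period $N$, and we use a cyclic chain of length $N$. $\square$

\section{Discussion}

We first derive the statistical form of the result.

\st{Proof of Theorem 3.2.} Let $\eps<1$, and take $G$ and $\delta$ from Definition 2.2 for $\eps^2$. Since $G$ is open, decreasing $\delta$ ensures $\mathbb P(x_0\notin G)<\eps^2$. By Birkhoff's theorem, the frequency of the instants with $x_k\notin G$ exists almost surely and has expectation less than $\eps^2$. So it is less than $\eps$ with probability greater than $1-\eps$, and almost surely in the ergodic case. Now (3.1) follows from (2.1). $\square$

\medskip
Theorem 3.2 covers the usual models of conservative computation.

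\st{Corollary 10.1.} \emph{For a generic $T\in\Symp(M)$, every $\eps>0$ and all small $\delta$, a point $y$ satisfying $(3.1)$ exists for:
\begin{enumerate}
\item the orbits of any measurable volume-preserving map uniformly $\delta$-close to $T$, for initial points outside a set of volume $\eps$;
\item the orbits of any permutation of a finite grid that is uniformly $\delta$-close to $T$, for all but a fraction $\eps$ of the nodes, provided the uniform measure on the grid is $\delta$-close to $m$;
\item almost every sequence $x_{k+1}=Tx_k+\xi_k$ on a standard symplectic torus, where $x_0$ has law $m$ and the $\xi_k$ are independent and uniform in a ball of radius $\delta$.
\end{enumerate}}

\st{Proof.} Each case defines a stationary sequence, which extends to negative times. The third is ergodic. Indeed, the indicator of an invariant set of this Markov chain agrees almost everywhere with a continuous function, and the torus is connected. $\square$

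\medskip
We now show that the two restrictions in Theorem 3.1 are needed. The first example follows the idea of Abraham and Smale [3].

\st{Proof of Proposition 3.3.} \textbf{1.} Let $f_1$ be a hyperbolic area-preserving automorphism of $\mathbb T^2$. Let $f_2$ be a symplectic diffeomorphism of $\mathbb T^2$ with a hyperbolic fixed point $p$ and a quadratic homoclinic tangency at a point $x_*$. The torus $\mathbb T^2\times\{p\}$ is a hyperbolic set of $T_0=f_1\times f_2$. For $T$ near $T_0$, let $z_T$ be the continuation of $(z,p)$.

Fix a large $N$ and then a small $r$. Let $D^u(z)$ and $D^s(z)$ be the parts of $T^NW^u_{\rm loc}(T^{-N}z_T)$ and $T^{-N}W^s_{\rm loc}(T^Nz_T)$ in the closed $r$-ball around $(z,x_*)$. For $T_0$ these discs meet only at the center. So for nearby maps they can meet only near the center.

Take $z_+\ne z_-$. Compose $T_0$ with two very small translations of the second factor, cut off symplectically near $(z_\pm,x_*)$, that unfold the tangency in opposite directions. The discs then meet transversally for $z_+$ and are disjoint for $z_-$. Both properties hold in an open set of maps.

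For every map in this set, the points $z$ whose discs meet form a nonempty proper closed subset of $\mathbb T^2$. So some point of this subset is a limit of points $z_j$ outside it. The discs $D^u(z_j)$ and $D^s(z_j)$ are disjoint, but contain points near the center at distance tending to zero. The past of the first point followed by the future of the second is an arbitrarily accurate pseudotrajectory. For a fixed small $\eps$, an orbit $\eps$-shadowing it would pass through $D^u(z_j)\cap D^s(z_j)$, which is empty.

\textbf{2.} Take a smooth area-preserving map with a nonresonant elliptic fixed point of nonzero twist. By Moser's theorem [16], every $C^\infty$-close area-preserving map has an invariant disc. For small $\eps$, any set $G$ with $m(G)>1-\eps$ contains points inside and outside this disc at distance greater than $\eps$ from its boundary. A volume-preserving homeomorphism of a closed connected manifold is chain transitive. So arbitrarily accurate pseudotrajectories visit both points, and no trajectory satisfies (2.1). $\square$

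\section{Conclusion}

For a generic symplectic diffeomorphism, every failure of shadowing can be confined to a set of small volume that does not depend on the pseudotrajectory. Outside this set, the finitely many orbits of multishadowing reduce to one. For pseudotrajectories distributed according to volume, the density in [10, Theorem 3.1] becomes as close to $1$ as we wish.

The proof uses the symplectic structure in two essential places. All hyperbolic periodic orbits have the same index, so they can be connected transversally. Also, generating functions allow us to smooth the connecting perturbation. We do not settle the conjecture of Abdenur and D\'iaz, and the following questions are left unanswered here.
\begin{enumerate}
\item Is Lusin shadowing generic among volume-preserving diffeomorphisms in dimension at least three? If not, do $d-1$ trajectories suffice, one for each index?
\item Does (3.1) hold almost surely for small random perturbations of a generic dissipative diffeomorphism?
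\item Is there an analogue of Theorem 3.1 for Hamiltonian flows on an energy level?
\end{enumerate}

\end{document}
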